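\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{From Repeated Measurements to the Nonlinear Heat Equation in an Isolated Quantum Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear heat equation is derived from the Schr\"odinger evolution of an isolated spin chain. For every polynomial $D$ that is positive on $[0,1]$, we construct a time-independent, translation-invariant, nearest-neighbour Hamiltonian with finite-dimensional sites whose particle and energy densities converge, under diffusive scaling, to the solution of $\partial_tf=\partial_u(D(f)\partial_uf)$. The convergence is a law of large numbers and is accompanied by local equilibrium. No coupling constant is scaled. The chain consists of a lattice gas, started in an arbitrary quantum state describing a macroscopic cloud, and a beam of probes, started in a fixed product state. The proof rests on a theorem about indirect measurements: a single instrument with finitely many outcomes, acting once per unit of time on the whole gas, suffices to make its quantum trajectories follow the heat equation.
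\end{abstract}

\section{Introduction}

A quantum system that meets a long sequence of probes begins to behave classically. Suppose that each probe makes a weak non-demolition measurement of an observable $\cN$, and that the Hamiltonian nearly commutes with $\cN$. Then the value of $\cN$ performs a Markov jump process. This was derived by Bauer, Bernard and Tilloy \cite{BBT} for continuous measurements, and proven by Ballesteros, Crawford, Fraas, Fr\"ohlich and Schubnel \cite{BCFFS} for repeated measurements of finite-dimensional systems; see also \cite{BBCCNP}. In these results the system is small, and irreversibility is supplied from outside by an experimenter who prepares the probes, sends them in and reads them out. One would like to know whether the same mechanism can produce a \emph{macroscopic} irreversible law when the probes are part of one \emph{isolated}, homogeneous system.

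The natural test case is the heat equation,
\begin{equation}\label{heat}
\partial_tf=\partial_u\big(D(f)\,\partial_uf\big),\qquad t>0,\ u\in\R .
\end{equation}
It should describe a conserved density at distances of order $N$ and times of order $N^2$, as $N\to\infty$. Its derivation from Hamiltonian dynamics, at fixed density and fixed couplings, is an old problem; see \cite{BLR} and the introduction of \cite{CLO}.

For stochastic dynamics there is a well-developed theory of such limits, see \cite{GPV}. Quantum chains with an independent detector or noise on each site or bond can be related to it, in suitable regimes, through classical exclusion processes \cite{BBJ,BJS,BHS}. Less is known without noise. Classical results include those on coupled chaotic maps \cite{BK} and on a discrete-time ring model \cite{Lef}. Canestrari, Liverani and Olla \cite{CLO} obtain the linear heat equation for the mean energy of a harmonic chain in an external chaotic field, whose speed diverges with $N$. In quantum mechanics, diffusion has been proven for one particle coupled to a thermal field \cite{DF}. Equilibration has been proven for free fermions \cite{Tas} and for Clifford automata \cite{KR}. Some solvable models of impenetrable particles have diffusive mean profiles \cite{MKP,FWK}. These arise from the random displacement of a frozen pattern, which never mixes. We are not aware of an earlier example of a translation-invariant, finite-range spin Hamiltonian for which \eqref{heat} has been proven as a law of large numbers, even with constant $D$.

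In this paper we construct such a Hamiltonian for every positive polynomial $D$. Each site carries several qubits of a lattice gas and a finite-dimensional auxiliary system. Initially the gas forms a cloud of size $O(N)$, in any state with a macroscopic density profile. All auxiliary systems are in the same pure state, independent of $N$. If $Q(NI)$ is the number of particles in the dilated interval $NI$, we show that
\[
\lim_{N\to\infty}\Big\langle\Big(\frac{Q(NI)}N-\int_If(t,u)\,du\Big)^2\Big\rangle_{N^2t}=0 .
\]
The energy obeys the same law, and the gas is locally in equilibrium (Theorem~\ref{thm:H}).

The auxiliary systems form a beam of probes that travels along the chain. The main difficulty is that such a beam is a very poor source of noise. In time $N^2$, only $O(N^2)$ bits can enter the cloud, whereas a stochastic lattice gas would consume of order $N^3$ independent bits. Each probe must therefore serve the whole gas, and it measures a \emph{collective} observable. We prove that a bounded number of bits per unit of time is enough (Theorem~\ref{thm:M}). The key step, Lemma~\ref{lem:block}, shows that a state which is almost invariant under three collective unitaries is locally almost a mixture of equilibrium states.

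Several ingredients are borrowed. Hamiltonians in which hopping particles execute a circuit, and which reduce to free fermions, are due to Vollbrecht and Cirac \cite{VC} and to Nagaj and Wocjan \cite{NW}, following Feynman and Margolus. Storing disorder in static qubits is an idea from \cite{PVC}. Our hopping rates are a variant of Nahum's gradient models for the Bernstein basis; see \cite{Nah} and references therein. The use of entropy increments to obtain almost invariance goes back to \cite{KV,GPV}. The comparison with \eqref{heat} is a form of the $H^{-1}$ method of \cite{CY,FS}.

The scope of the result should be kept in mind. The Hamiltonian is designed for the purpose and has many further conserved quantities. The beam carries a current and is not in a Gibbs state. It transports information ballistically away from the cloud, much as radiation would. We prove nothing about generic spin chains, or about gases that fill the entire line.

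\subsection{Summary of contents}
Section~\ref{sec:main} defines the instrument and the Hamiltonian and states the two theorems. They are proven in Section~\ref{sec:proofs}. Appendix~\ref{app:beam} contains two estimates on free fermions, and Appendix~\ref{app:not} is an index of notation. We set $\hbar=1$.

\section{Main result}\label{sec:main}
\subsection{Setup and notation}

\subsubsection{Hilbert space and operators}\label{ss:ops}
The gas has one qubit at each $x\in\Z$, with occupation number $n_x=\ket1\bra1_x$. Its Hilbert space has the configurations with finitely many particles as an orthonormal basis, and ``diagonal'' refers to this basis. We set
\[
Z_x=1-2n_x,\qquad K_{x,y}=\big(\ket{10}\bra{01}+\ket{01}\bra{10}\big)_{x,y},\qquad Q(I)=\sum_{x\in I}n_x,
\]
and $Q_x=Q((-\infty,x])$. For a density matrix $\rho$ we write $\rho(A)=\tr(\rho A)$.

The equilibrium state of density $\alpha\in[0,1]$ is the product state $\nu_\alpha$ with one-site density matrix $(1-\alpha)\ket0\bra0+\alpha\ket1\bra1$. The local distance from equilibrium is
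\begin{equation}\label{dist}
\delta_b(\rho;x,\alpha)=\sup\big\{|\rho(A)-\nu_\alpha(A)|:\ \|A\|\le1,\ \operatorname{supp}A\subset[x-b,x+b]\big\}.
\end{equation}
The deviation from a macroscopic profile $\eta$ is the operator
\begin{equation}\label{Delta}
\Delta_N(I,\eta)=\Big(N^{-1}Q(NI)-\int_I\eta(u)\,du\Big)^2 .
\end{equation}

\subsubsection{The heat equation}\label{ss:pde}
We use the following standard facts \cite{LSU,BC,Vaz}. Let $D$ be a polynomial that is positive on $[0,1]$. For $f_0\in L^1(\R;[0,1])$, Eq.~\eqref{heat} has a unique distributional solution $t\mapsto f_t=f(t,\cdot)$ in $C([0,\infty);L^1(\R;[0,1]))$. It is smooth for $t>0$. The $L^1$ distance between two solutions does not increase. If $f_0\in C_c^\infty$, every derivative of $f$ is bounded on $[0,T]\times\R$ for each $T$.

\subsubsection{Probe measurements}\label{ss:probe}
Fix an odd integer $r\ge3$ and numbers $d_0,\dots,d_{r-1}\in[0,1]$. Put $m=r+1$ and $p=1/(m+4)$. Define diagonal operators $\theta_x$, with values in $[0,\pi/2]$, by
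\[
\sin^2\theta_x=d_{n_{x+1}+\dots+n_{x+r-1}} .
\]
Let $g=(g_x)_{x\in\Z}$ be independent fair bits, chosen once and for all. The average over $g$ is denoted by $\E$. We consider the following $m+4$ collective observables:
\begin{gather*}
\cN_0=0,\qquad \cN_g=\frac\pi2\sum_xg_xn_x,\qquad
\cN_{\rm e}=\frac\pi4\sum_{x\ \rm even}K_{x,x+1},\qquad
\cN_{\rm o}=\frac\pi4\sum_{x\ \rm odd}K_{x,x+1},\\
\cN_l=\sum_{x\equiv l\ ({\rm mod}\ m)}\theta_xK_{x,x+r},\qquad l=1,\dots,m .
\end{gather*}
Each probe selects one of them uniformly at random and makes a two-outcome non-demolition measurement of it. Thus the instrument has $2(m+4)$ outcomes $\xi$, whose jump operators $V_\xi$ are $\sqrt p\cos\cN$ and $\sqrt p\sin\cN$, with $\cN$ in the list. In the state $\rho$, the outcome $\xi$ has probability $\tr(V_\xi\rho V_\xi^*)$, and the new state is $V_\xi\rho V_\xi^*$, normalized. The posterior state after $k$ probes is written $\rho_k^g(\underline\xi)$.

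Let $\cA$ be the set of \emph{labels} $a=(\cN,\pm)$, and put $U_a=e^{\pm i\cN}$. Write $\Av_a$ for the uniform average over $\cA$. Averaging the posterior state over outcomes, at fixed $g$, gives
\begin{equation}\label{channel}
\rho_k^g=\Phi_g^k(\rho_0^g),\qquad \Phi_g(\rho)=\sum_\xi V_\xi\rho V_\xi^*=\Av_aU_a\rho U_a^* .
\end{equation}
We set $\omega_k=\E\rho^g_k$.

We call $U_a$ a \emph{layer}. It is a product $\prod_xu_{a,x}$ of number-conserving gates with disjoint supports, which act trivially on the vacuum. The gate $u_{a,x}$ is indexed by the left end of its support, which lies in $[x,x+r]$. If the layer has no such gate, then $u_{a,x}=1$.

The diffusivity of this model will turn out to be
\begin{equation}\label{D0}
D^\circ(\alpha)=p\Big(\frac12+r^2B(\alpha)\Big),\qquad
B(\alpha)=\sum_{i=0}^{r-1}d_i\binom{r-1}i\alpha^i(1-\alpha)^{r-1-i}.
\end{equation}
Every polynomial $D$ that is positive on $[0,1]$ can be written as
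\begin{equation}\label{choice}
D=\tfrac12\,v\,D^\circ
\end{equation}
with $v>0$ and suitable $r,d_i$. Indeed, choose $c>0$ such that $cD-\frac12=\sum_jc_j\alpha^j$ is positive on $[0,1]$. Its coefficients in the Bernstein basis of degree $r-1$ are $\sum_jc_j\binom ij/\binom{r-1}j$. They differ from its values at $i/(r-1)$ by $O(1/r)$. For large odd $r$ they therefore lie in $[0,r^2]$, and we take them as the numbers $r^2d_i$.

\subsubsection{The isolated chain}\label{ss:chain}
We now make the probes and the bits $g_x$ dynamical. Attach to each gas site a second qubit, whose standard basis is labelled by $g_x$. The gates $u_{a,x}$ become operators that are diagonal in these qubits. The \emph{register} $z\in\Z$ consists of the sites $mz,\dots,mz+m-1$, each with both its qubits. The unitary
\[
G_{a,z}=\prod_{mz\le x<m(z+1)}u_{a,x}
\]
acts on registers $z$ and $z+1$. Since $m$ is even, $G_{a,z+1}$ is the translate of $G_{a,z}$.

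Next to register $z$ we place a \emph{beam site} with orthonormal basis $\ket\varnothing$ and $\ket a$, $a\in\cA$. It is empty or holds one labelled probe. A probe that hops to the right applies its gate:
\[
\cT_z=\sum_{a\in\cA}\ket{\varnothing,a}\bra{a,\varnothing}_{z,z+1}\otimes G_{a,z}.
\]

The \emph{cell} $y\in\Z$ consists of the registers and beam sites $2y$ and $2y+1$. The cells are the sites of our spin chain. The Hilbert space of a cell is $(\mathbb C^2)^{\otimes2m}\otimes\mathcal K$, where the first factor belongs to the gas and $\dim\mathcal K<\infty$. Let $\cR_y$ be the unitary on cell $y$ that applies $G_{a,2y}$ if the two beam sites are in the state $\ket{\varnothing,a}$, and acts trivially for all their other basis states. With $\cR=\prod_y\cR_y$, the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_yH_{y,y+1},\qquad
H_{y,y+1}=\sum_{x\in\,{\rm cell}\ y}n_x+v\sum_{z=2y}^{2y+1}\cR^*\,i(\cT_z-\cT_z^*)\,\cR .
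\end{equation}
Conjugation by $\cR$ is a change of basis within each cell, made so that the initial state can be a product. Thus $H$ is translation-invariant and couples only neighbouring cells. The energy in an interval is $H(I)=\sum_{2my\in I}H_{y,y+1}$.

Each cell initially contains one probe. Its auxiliary system is in the state
\[
\varphi=\frac1{\sqrt{2|\cA|}}\sum_{a\in\cA}\big(\ket{a,\varnothing}+\ket{\varnothing,a}\big)\otimes\Big(\frac{\ket0+\ket1}{\sqrt2}\Big)^{\otimes2m}\in\mathcal K .
\]
Given a state $\rho^N$ of the gas, let $\langle\,\cdot\,\rangle_t$ be the state obtained by evolving $\rho^N\otimes(\ket\varphi\bra\varphi)^{\otimes\Z}$ with $H$ for time $t$. On local observables, this evolution is the norm limit of the evolutions of finite chains \cite[Thm.~6.2.4]{BR}.

\subsection{Statement of the result}

\begin{assumption}\label{ass}
There are $R<\infty$ and a measurable function $f_0:\R\to[0,1]$, vanishing outside $[-R,R]$, such that:
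\begin{enumerate}
\item the state $\rho^N$ has no particles outside $[-RN,RN]$;
\item $\rho^N(\Delta_N(I,f_0))\to0$ as $N\to\infty$, for every bounded interval $I$.
\end{enumerate}
\end{assumption}

The states $\rho^N$ may be pure or mixed, arbitrarily entangled, and far from local equilibrium. In the first theorem they may also depend measurably on $g$. The second condition is then required after averaging over $g$.

\begin{theorem}\label{thm:M}
Start the repeated measurements from states $\rho_0^g=\rho^N$ that satisfy Assumption~\ref{ass}. Let $f^\circ$ solve \eqref{heat} with diffusivity $D^\circ$ and initial value $f_0$. Then, for all $T,M,b>0$ and every bounded interval $I$, the following hold as $N\to\infty$.
\begin{enumerate}[(a)]
\item In probability, with respect to the joint law of $g$ and the outcomes $\underline\xi$,
\[
\sup_{0\le t\le T}\ \tr\Big(\rho^g_{\lfloor N^2t\rfloor}(\underline\xi)\,\Delta_N(I,f^\circ_t)\Big)\longrightarrow0 .
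\]
\item The averaged state is in local equilibrium:
\[
\int_0^T\!\!\int_{-M}^M\E\,\delta_b\big(\rho^g_{\lfloor N^2t\rfloor};\lfloor Nu\rfloor,f^\circ(t,u)\big)\,du\,dt\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

Our main theorem concerns the isolated chain, in which nothing is measured and nothing is random.

\begin{theorem}\label{thm:H}
Let $D$ be any polynomial that is positive on $[0,1]$. Let $H$ be the translation-invariant nearest-neighbour Hamiltonian \eqref{ham}, with parameters chosen as in \eqref{choice}. Let $\rho^N$ satisfy Assumption~\ref{ass}, and let $f$ solve \eqref{heat} with initial value $f_0$. Then the following hold as $N\to\infty$.
\begin{enumerate}[(a)]
\item For every $t>0$ and every bounded interval $I$,
\[
\big\langle\Delta_N(I,f_t)\big\rangle_{N^2t}\longrightarrow0 .
\]
The same is true if $Q(NI)$ is replaced by the energy $H(NI)$ in \eqref{Delta}.
\item For all $T,M,b>0$, the restriction of the state to the gas satisfies
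\[
\int_0^T\!\!\int_{-M}^M\delta_b\big(\langle\,\cdot\,\rangle_{N^2t};\lfloor Nu\rfloor,f(t,u)\big)\,du\,dt\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Plan of the proof}
The argument has three parts.

The first part establishes local mixing. During $N^2$ measurements the entropy of the gas can grow by at most $O(N\log N)$. At most times, therefore, $\rho_k^g$ is almost invariant under every layer, in trace norm. The layers generated by $\cN_{\rm e}$ and $\cN_{\rm o}$ slide the gas along the sequence $g$. After a number of steps with bounded moments, any given finite set of sites sees exactly one non-zero $g_x$, at a prescribed place. On that set the collective layer $e^{2i\cN_g}$ acts like a single $Z_y$. This turns collective invariance into local invariance, and then into exchangeability.

In the second part we compare $Q_x$ with the primitive of the solution of \eqref{heat}. A layer changes $Q_x$ by a local operator. The evolution of the mean square error thus involves only the mean and the square of the current through \emph{one} bond. The strong correlations between distant gates never enter. This gives Theorem~\ref{thm:M}.

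In the third part we solve the motion of the beam. Near a given cell, the gas is in a mixture of the states $\rho^g_k$, where $k$ is essentially the number of probes that have passed. At time $N^2t$ this number is $vN^2t/2+O(N)$ with high probability. Theorem~\ref{thm:H} then follows from Theorem~\ref{thm:M}.

\section{Proofs of Theorems \ref{thm:M} and \ref{thm:H}}\label{sec:proofs}

Constants $C$ may depend on the model and on fixed data such as $R,T,M,b$. They never depend on $N$, $k$ or $g$. Operator inequalities and norms of extensive operators refer to the invariant subspace with at most $2RN+1$ particles.

\subsection{Properties of the averaged dynamics}

Define the current of a layer through the bond $(x,x+1)$ by $j_{a,x}=U_a^*Q_xU_a-Q_x$.

\begin{lemma}\label{lem:current}
We have $\|j_{a,x}\|\le1$. There are diagonal operators $h_x,q_x$, translates of $h_0,q_0$ and supported in $[x-r,x+r]$, such that
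\[
\Av_aj_{a,x}=h_{x+1}-h_x,\qquad \Av_aj_{a,x}^2=q_x .
\]
The function $P(\alpha)=\nu_\alpha(h_0)$ satisfies $P'=D^\circ$, and
\begin{equation}\label{fd}
\nu_\alpha(q_0)=2\,\nu_\alpha\big((n_0-\alpha)h_0\big).
\end{equation}
\end{lemma}

\begin{proof}
Only a gate that straddles the bond can change $Q_x$, and a layer contains at most one such gate. It has the form $u=e^{\pm i\theta K_{y,y'}}$ with $y\le x<y'$, and then $j_{a,x}=u^*n_yu-n_y$. Computing on the span of $\ket{10}$ and $\ket{01}$, we find that the average of this operator over the sign is $\sin^2\theta\,(n_{y'}-n_y)$. For either sign, its square is $\sin^2\theta\,(n_{y'}-n_y)^2$. Hence
\begin{align*}
\Av_aj_{a,x}&=\frac p2(n_{x+1}-n_x)+p\sum_{y=x-r+1}^x\sin^2\theta_y\,(n_{y+r}-n_y),\\
q_x&=\frac p2(n_{x+1}-n_x)^2+p\sum_{y=x-r+1}^x\sin^2\theta_y\,(n_{y+r}-n_y)^2 .
\end{align*}
Let $\mu_y$ be the sum of the $d_i$ over $0\le i<n_y+\dots+n_{y+r-1}$. Then $\mu_{y+1}-\mu_y=\sin^2\theta_y\,(n_{y+r}-n_y)$, so we may take
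\[
h_x=\frac p2\,n_x+p\sum_{y=x-r+1}^x\mu_y .
\]
Filling one of the $r$ sites on which $\mu_y$ depends raises $\mu_y$ by $d_i$, where $i$ is the number of particles on the other $r-1$ sites. Therefore $\frac d{d\alpha}\nu_\alpha(\mu_y)=rB(\alpha)$, which gives $P'=D^\circ$. For the same reason, $\nu_\alpha((n_0-\alpha)\mu_y)=\alpha(1-\alpha)B(\alpha)$ when $-r<y\le0$. Both sides of \eqref{fd} thus equal $p\,\alpha(1-\alpha)(1+2rB(\alpha))$.
\end{proof}

For a measurable family of states $(\rho^g)$, define its \emph{defect} $\varepsilon$ by
\begin{equation}\label{defect}
\varepsilon(g)=\max_a\|U_a\rho^gU_a^*-\rho^g\|_1,\qquad \varepsilon=\big(\E\,\varepsilon(g)^2\big)^{1/2}.
\end{equation}
Let $\varepsilon_k$ be the defect of $(\rho_k^g)$.

\begin{lemma}\label{lem:entropy}
For $N\ge2$ we have $\sum_{k\le TN^2}\varepsilon_k^2\le CN\log N$. Moreover, $\|\rho^g_{k+1}-\rho^g_k\|_1\le Ck^{-1/2}$ for $k\ge1$.
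\end{lemma}

\begin{proof}
Fix $g$ and drop it from the notation. Let $S(\cdot)$ and $S(\cdot\|\cdot)$ denote the von Neumann entropy and the relative entropy. By \eqref{channel} and Pinsker's inequality,
\[
S(\rho_{k+1})-S(\rho_k)=\Av_aS(U_a\rho_kU_a^*\,\|\,\rho_{k+1})\ge\tfrac12\Av_a\|U_a\rho_kU_a^*-\rho_{k+1}\|_1^2 .
\]
The identity is one of the layers. The triangle inequality therefore gives
\[
\varepsilon_k(g)^2\le C\big(S(\rho_{k+1})-S(\rho_k)\big).
\]
A layer moves particles by at most $r$ sites. Up to step $TN^2+1$ there are thus at most $CN$ particles on a fixed set of $CN^2$ sites, and the entropy is at most $CN\log N$. Summing over $k$ proves the first claim.

Write $\Phi_g=p\,{\rm id}+(1-p)\Phi'$, with $\Phi'$ a channel. Then $\rho_k=\sum_i\pi_k(i)\,\Phi'^{\,i}(\rho_0)$, where $\pi_k$ is the binomial law with parameters $k$ and $1-p$. Since $\pi_k$ is unimodal, $\|\pi_{k+1}-\pi_k\|_1\le2\max_i\pi_k(i)\le Ck^{-1/2}$. This proves the second claim.
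\end{proof}

\subsection{From collective to local invariance}

For $\ell\ge1$, let $\bar n_x$ be the average of $n_y$ over $|y-x|\le\ell$. For a local operator $A$, we write $\nu_{\bar n_x}(A)$ for the polynomial $\alpha\mapsto\nu_\alpha(A)$ evaluated at the operator $\bar n_x$.

\begin{lemma}\label{lem:block}
Let $(\rho^g)$ have defect $\varepsilon$. Let $A$ be independent of $g$, with $\|A\|\le1$, and supported on at most $n$ sites of $[x-\ell,x+\ell]$, which need not be adjacent. Then
\[
\E\,\big|\rho^g\big(A-\nu_{\bar n_x}(A)\big)\big|\le C_n\,(\ell\varepsilon+\ell^{-1}),
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
In Steps 1 and 2, the sites in the support of $A$ may lie anywhere in $\Z$.

\emph{Step 1: local phases.} We claim that, for every $y$,
\begin{equation}\label{phase}
\E\,|\rho^g(Z_yAZ_y-A)|\le C_n\varepsilon .
\end{equation}
Conjugation by $e^{i\pi K_{z,z+1}/2}$ exchanges $n_z$ and $n_{z+1}$. Hence $\Lambda=e^{2i\cN_{\rm e}}e^{2i\cN_{\rm o}}$ satisfies $\Lambda^*n_z\Lambda=n_{\phi(z)}$, where $\phi(z)=z+2(-1)^z$. Since $e^{2i\cN_g}=\prod_zZ_z^{g_z}$, we obtain
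\[
\Gamma_j:=\Lambda^je^{2i\cN_g}\Lambda^{-j}=\prod_zZ_z^{\,g_{\phi^j(z)}},\qquad j\ge0 .
\]
This is a product of $8j+2$ layers. By telescoping,
\[
\|\Gamma_j\rho^g\Gamma_j^*-\rho^g\|_1\le(8j+2)\,\varepsilon(g).
\]

Let $\Sigma=\operatorname{supp}A\cup\{y\}$. Let $J=J(g)$ be the first $j\ge0$ such that $g_{\phi^j(z)}=\delta_{zy}$ for all $z\in\Sigma$. Then $\Gamma_J^*A\Gamma_J=Z_yAZ_y$. The left side of \eqref{phase} is therefore at most $\E[(8J+2)\varepsilon(g)]$.

The bijection $\phi$ has no finite orbit. For given $j$, the sets $\phi^j\Sigma$ and $\phi^{j'}\Sigma$ thus meet for at most $|\Sigma|^2$ values of $j'$. Among $0,\dots,l-1$ we can consequently select at least $l/|\Sigma|^2$ indices whose sets are disjoint. By independence of the bits,
\[
\operatorname{Prob}(J\ge l)\le(1-2^{-|\Sigma|})^{\,l/|\Sigma|^2}.
\]
So $\E J^2\le C_n$, and \eqref{phase} follows from the Cauchy--Schwarz inequality.

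\emph{Step 2: local exchanges.} Let $u=e^{i\pi K_{y,y+1}/4}$, and let $U\in\{e^{i\cN_{\rm e}},e^{i\cN_{\rm o}}\}$ be the layer that contains this gate. Since $Z_y$ anticommutes with $K_{y,y+1}$,
\[
UZ_yU^*Z_y=uZ_yu^*Z_y=u^2 .
\]
We can thus pass from $A$ to $u^{-2}Au^2$ by four conjugations. All intermediate operators are independent of $g$ and supported on at most $2n$ sites. Two of the conjugations are controlled by \eqref{defect}, and the other two by \eqref{phase}. Hence
\begin{equation}\label{swap}
\E\,|\rho^g(u^{-2}Au^2-A)|\le C_n\varepsilon .
\end{equation}
On diagonal operators, this conjugation is the transposition of $y$ and $y+1$.

\emph{Step 3: symmetrization.} Apply the maps $A\mapsto\frac12(A+Z_yAZ_y)$ for all $y\in\operatorname{supp}A$. By \eqref{phase}, this replaces $A$ by its diagonal part at a cost $C_n\varepsilon$. It does not change $\nu_\alpha(A)$. The diagonal part is a linear combination, with bounded coefficients, of at most $2^n$ monomials $n_\Sigma=\prod_{y\in\Sigma}n_y$. It suffices to treat one of them, with $|\Sigma|=i\le n$.

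Any two $i$-element subsets of $[x-\ell,x+\ell]$ are related by at most $2i\ell$ transpositions of neighbours. By \eqref{swap}, we may replace $n_\Sigma$ by its average over all such subsets, at a cost $C_n\ell\varepsilon$. This average is the probability of drawing $i$ occupied sites from the block without replacement. It differs by at most $C_n/\ell$ from the probability with replacement, which is $\bar n_x^{\,i}=\nu_{\bar n_x}(n_\Sigma)$.
\end{proof}

\subsection{Comparison of the averaged dynamics with the heat equation}

Let $\chi_x=1/\cosh(x/N)$. Then $\sum_x\chi_x\le CN$. The first and second differences of $\chi$ are $O(\chi_x/N)$ and $O(\chi_x/N^2)$, and $\chi_y\le C\chi_x$ for $|x-y|\le N$. For a bounded, nondecreasing, $1$-Lipschitz function $w$, set
\begin{equation}\label{F}
F[w]=N^{-3}\sum_x\chi_xY_x^2,\qquad Y_x=Q_x-Nw(x/N).
\end{equation}
These operators are diagonal, with $|Y_x|\le CN$ and $|Y_{x+1}-Y_x|\le1$. For $|x|\le MN$ and $0<\beta<1$ we have
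\begin{equation}\label{Fprop}
\|F[w]-F[w']\|\le C\|w-w'\|_\infty,\qquad N^{-2}Y_x^2\le4\beta^2+C\beta^{-3}F[w].
\end{equation}
The constants depend on $w,w'$ only through their suprema. The second bound holds because $|Y_x|>2\beta N$ forces $|Y_y|>\beta N$ for all $y\in[x,x+\beta N]$.

Let $w_t(u)=\int_{-\infty}^uf^\circ(t,u')\,du'$. Given the first condition of Assumption~\ref{ass}, the second is equivalent to
\begin{equation}\label{initial}
\E\,\rho^N(F[w_0])\to0 .
\end{equation}
One direction follows from dominated convergence, and the other from \eqref{Fprop}.

We start with a rough bound, which also covers incomplete layers. For $x_0\in\Z\cup\{-\infty\}$, let $\Phi_{g,x_0}$ be defined like $\Phi_g$, with $U_a$ replaced by $\prod_{x\ge x_0}u_{a,x}$. Its adjoint is $\Phi_{g,x_0}^*$.

\begin{lemma}\label{lem:rough}
Uniformly in $g$ and $x_0$, we have $\|\Phi_{g,x_0}^*(F[w])-F[w]\|\le CN^{-2}$.
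\end{lemma}

\begin{proof}
The operator $Y_x^2$ is unchanged for $x<x_0$. It changes by $O(N)$ for each of the $r$ sites $x_0\le x<x_0+r$. For $x\ge x_0+r$ it changes by $2Y_x(h_{x+1}-h_x)+q_x$, by Lemma~\ref{lem:current}. Multiply by $\chi_x$ and sum by parts. The boundary term is $O(N)$, and $|\chi_xY_x-\chi_{x-1}Y_{x-1}|\le C\chi_x$. The total is therefore $O(N)$.
\end{proof}

From now on, $\ell=\lceil(N/\log N)^{1/4}\rceil$ and $\zeta_k=\ell\varepsilon_k+\ell^{-1}$. Lemma~\ref{lem:entropy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{zeta}
N^{-2}\sum_{k\le TN^2}\zeta_k\le C\,(N^{-1}\log N)^{1/4}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\tilde f$ solve \eqref{heat} with diffusivity $D^\circ$ and initial value in $C_c^\infty(\R;[0,1])$. Put $\tilde w_t(u)=\int_{-\infty}^u\tilde f_t$ and
\[
\cE_k=\omega_k\big(F[\tilde w_{k/N^2}]\big),\qquad
\cD_k=\frac1N\sum_x\chi_x\,\omega_k\Big(\big(\bar n_x-\tilde f(\tfrac k{N^2},\tfrac xN)\big)^2\Big).
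\]
Then, for large $N$,
\[
\max_{k\le TN^2}\cE_k+N^{-2}\sum_{k\le TN^2}\cD_k\le C_1\,\cE_0+C_2\,(N^{-1}\log N)^{1/4},
\]
where $C_1$ does not depend on $\tilde f$.
\end{lemma}

\begin{proof}
Fix $k$. Write $\alpha_x=\tilde f(k/N^2,x/N)$, $P_x=P(\alpha_x)$, $c_x=N\tilde w_{k/N^2}(x/N)$ and $Y_x=Q_x-c_x$. Let $c_x'$ be the value of $c_x$ at step $k+1$. Since $\partial_u\tilde w=\tilde f$ and $\partial_t\tilde w=\partial_uP(\tilde f)$, Taylor's formula gives
\[
c_x-c_{x-1}=\alpha_x+O(N^{-1}),\qquad c'_x-c_x=P_{x+1}-P_x+O(N^{-2}).
\]
By Lemma~\ref{lem:current} and the bound $|Y_x|\le CN$,
\[
\Av_aU_a^*(Q_x-c_x')^2U_a=Y_x^2+2Y_x\big[(h_{x+1}-P_{x+1})-(h_x-P_x)\big]+q_x+O(N^{-1}).
\]
Multiply by $\chi_x$ and sum by parts. With $\kappa_x=(\chi_x-\chi_{x-1})Y_{x-1}$, this yields
\begin{equation}\label{balance}
\begin{split}
N^3(\cE_{k+1}-\cE_k)={}&\sum_x\chi_x\,\omega_k\big(q_x-2(n_x-\alpha_x)(h_x-P_x)\big)\\
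&-2\sum_x\omega_k\big(\kappa_x(h_x-P_x)\big)+O(1).
\end{split}
\end{equation}
All operators displayed in \eqref{balance} are diagonal.

Consider the first sum. By \eqref{fd} and $P'\ge p/2$,
\[
\nu_\alpha\big(q_x-2(n_x-\alpha_x)(h_x-P_x)\big)=-2(\alpha-\alpha_x)(P(\alpha)-P_x)\le-p\,(\alpha-\alpha_x)^2 .
\]
Lemma~\ref{lem:block} shows that the first sum is at most $-pN\cD_k+CN\zeta_k$.

In the second sum, replace $h_x$ by the average $\bar h_x$ of $h_y$ over $|y-x|\le\ell/2$. Since $|\kappa_{x+1}-\kappa_x|\le C\chi_x/N$, the total error is $O(\ell)$. Now $(\bar h_x-P_x)^2$ is an average of products $(h_y-P_x)(h_{y'}-P_x)$, each supported on at most $4r+2$ sites of $[x-\ell,x+\ell]$. Except for a fraction $O(1/\ell)$ of the pairs, the two factors have disjoint supports, and the product has $\nu_\alpha$-expectation $(P(\alpha)-P_x)^2$. Lemma~\ref{lem:block} therefore gives
\[
\omega_k\big((\bar h_x-P_x)^2\big)\le D_+^2\,\omega_k\big((\bar n_x-\alpha_x)^2\big)+C\zeta_k,\qquad D_+=\max_{[0,1]}D^\circ .
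\]
Moreover,
\[
2|\kappa_x|\,|\bar h_x-P_x|\le\frac p{2D_+^2}\,\chi_x(\bar h_x-P_x)^2+C_0N^{-2}\chi_x(Y_x^2+1),
\]
where $C_0$ depends only on $p$ and $D_+$. Inserting these bounds in \eqref{balance}, and using $\ell/N\le\zeta_k$, we obtain
\[
N^2(\cE_{k+1}-\cE_k)+\frac p2\,\cD_k\le C_0\,\cE_k+C\zeta_k .
\]
The lemma follows from the discrete Gr\"onwall inequality and \eqref{zeta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:M}}

Given $0<\beta<1$, choose $\tilde f$ as in Lemma~\ref{lem:energy} with $\|\tilde f_0-f_0\|_1\le\beta$. Then $\|\tilde f_t-f^\circ_t\|_1\le\beta$ and $\|\tilde w_t-w_t\|_\infty\le\beta$ for all $t$. By \eqref{Fprop} and \eqref{initial}, $\limsup_N\cE_0\le C\beta$, with $C$ independent of $\beta$. Apply Lemma~\ref{lem:energy}, let $N\to\infty$, and then let $\beta\to0$. With $F_k=F[w_{k/N^2}]$, we find that
\begin{equation}\label{meanconv}
\max_{k\le TN^2}\omega_k(F_k)\to0\qquad\text{for every }T .
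\end{equation}

\emph{Part (b).} Apply Lemma~\ref{lem:block} to the finitely many matrix units on $[x-b,x+b]$. For every $\alpha\in[0,1]$, this gives
\[
\E\,\delta_b(\rho_k^g;x,\alpha)\le C\zeta_k+C\,\omega_k(|\bar n_x-\alpha|).
\]
By \eqref{zeta}, Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality, the upper limit of the integral in (b) is at most $C\sqrt\beta$ if $f^\circ$ is replaced by $\tilde f$. This replacement changes the integral by at most $C\beta$. Both constants are independent of $\beta$, so (b) follows.

\emph{Part (a).} In this paragraph, expectations are taken over both $g$ and the outcomes. Let $\mathcal F_k$ be generated by $g$ and the first $k$ outcomes. Fix $k_1=O(N^2)$ and set $\Xi_k=\tr(\rho_k^g(\underline\xi)F_{k_1})$. By Lemma~\ref{lem:rough},
\[
|\E[\Xi_{k+1}\mid\mathcal F_k]-\Xi_k|\le CN^{-2}.
\]
Hence $\Xi_k\le\E[\Xi_{k_1}\mid\mathcal F_k]+C\beta$ for $k_1-\beta N^2\le k\le k_1$. The first term on the right is a non-negative martingale, and its mean tends to zero by \eqref{meanconv}. By Doob's inequality, its maximum tends to zero in probability.

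In the same range of $k$, the norm $\|F_k-F_{k_1}\|$ is small with $\beta$, uniformly in $N$, because $t\mapsto f_t^\circ$ is continuous in $L^1$. Cover $[0,TN^2]$ by finitely many such ranges, let $N\to\infty$, and then let $\beta\to0$. It follows that
\[
\max_{k\le TN^2}\tr\big(\rho_k^g(\underline\xi)F_k\big)\to0
\]
in probability. The second bound in \eqref{Fprop}, used at the two ends of $NI$, gives (a). \qed

\subsection{Reduction of the Hamiltonian dynamics to repeated measurements}\label{ss:red}

We work on the finite chain of cells $-L,\dots,L$, and let $L\to\infty$ at fixed $N$. The first term of \eqref{ham} sums to the total number of gas particles, which commutes with the rest of $H$. It generates on-site phase rotations, which leave $Q(I)$, $H(I)$ and $\delta_b$ unchanged. We omit it from the time evolution.

\subsubsection{Motion of the beam}
Probes cannot overtake one another. We number them from left to right by $j=-L,\dots,L$. A basis vector $\ket{s,\underline a}$ of the beam is specified by their positions $s_{-L}<\dots<s_L$ and their labels $a_j$. Let $s^0_j=2j$. For fixed labels, define unitaries on the registers by
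\[
\Pi_j(z)=\prod_{-2L\le z'<z}G_{a_j,z'},\qquad \Pi(s)=\Pi_{-L}(s_{-L})\cdots\Pi_L(s_L),\qquad W(s)=\Pi(s)\Pi(s^0)^* .
\]
The factors within $\Pi_j(z)$ commute. If $s'$ arises from $s$ by a hop of probe $j$ from $z$ to $z+1$, then
\begin{equation}\label{flat}
W(s')=G_{a_j,z}W(s).
\end{equation}
Indeed, for $j'<j$ the operator $\Pi_{j'}(s_{j'})$ acts only on registers to the left of $z$, so it commutes with $G_{a_j,z}$.

Let $\mathcal W$ be the unitary that applies $W(s)$ when the beam is in the state $\ket{s,\underline a}$. By \eqref{flat}, $\mathcal W^*\cT_z\mathcal W$ moves a probe from $z$ to $z+1$ and does nothing else. The operator $\mathcal W^*\sum_zi(\cT_z-\cT_z^*)\mathcal W$ therefore acts only on $s$. It is the Hamiltonian of spinless free fermions with one-particle operator
\[
\mathfrak h=i\sum_z\big(\ket{z+1}\bra z-\ket z\bra{z+1}\big).
\]
Let $\psi_\tau(s)$ be their wave function at time $\tau$, starting from the Slater determinant of the orbitals $(\ket{2j}+\ket{2j+1})/\sqrt2$.

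Let $\bar s$ be obtained from $s$ by moving each probe that is alone in its cell to the left beam site of that cell. Let $\sigma^s$ be the average of $W(s)\rho^NW(s)^*$ over $g$ and over independent uniform labels.

\begin{lemma}\label{lem:mix}
The state of the gas at time $t$ is $\sum_s|\psi_{vt}(s)|^2\sigma^{\bar s}$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $\rho^N$ is pure. Let $\Omega$ be the initial vector of the registers. On configurations with one probe per cell, \eqref{flat} shows that $\cR=\mathcal W$. Thus $\mathcal W^*\cR$ fixes the initial vector of the chain, and the vector at time $t$ is
\[
|\cA|^{-(2L+1)/2}\sum_{s,\underline a}\psi_{vt}(s)\,\cR^*\big(\ket{s,\underline a}\otimes W(s)\Omega\big).
\]
By \eqref{flat} again, $\cR^*$ replaces $W(s)$ by $W(\bar s)$. Tracing out the beam gives a mixture over $s$ and $\underline a$. Since $W(\bar s)$ is diagonal in $g$, tracing out the qubits $g_x$ gives the average $\E$.
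\end{proof}

We shall use the following consequence of \eqref{flat}.
\begin{quote}
(Loc) Let $\mathcal Z$ be a set of consecutive integers. Suppose that a gas observable $A$ commutes with all $G_{a,z}$, $z\notin\mathcal Z$. Then $\sigma^s(A)$ depends only on the numbers $\#\{j:s_j>z\}$, $z\in\mathcal Z$.
\end{quote}
Indeed, two configurations for which these numbers agree are connected by hops across bonds $(z,z+1)$ with $z\notin\mathcal Z$. None of these hops changes $W(s)^*AW(s)$.

The net number of probes that have left cell $y$ to the right is
\[
X_y(s)=\#\{j:s_j>2y+1\}-(L-y).
\]
Note that $X_y(\bar s)=X_y(s)$. Lemma~\ref{lem:beam} in Appendix~\ref{app:beam} and Chebyshev's inequality give, for $t\le T$ and $\lambda\ge1$,
\begin{equation}\label{clock}
\limsup_{L\to\infty}\ \sum_s|\psi_{vN^2t}(s)|^2\,\mathbf 1\Big\{\big|X_y(s)-\tfrac12vN^2t\big|>\lambda N\Big\}\le\frac C{\lambda^2}.
\end{equation}

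\subsubsection{Identification of the measurement sequence}
Let $s^{(i)}$ be the configuration in which the probes $j<i$ are at $2j$ and the probes $j\ge i$ are packed against the right end of the chain. It is reached from $s^0$ by moving the probes $L,L-1,\dots,i$ to the right, in this order. By \eqref{flat}, probe $j$ applies the gates $u_{a_j,x}$ with $2mj\le x<m(L+1+j)$.

Put $j_0=\lceil RN/2m\rceil$. The probes $j>j_0$ meet only the vacuum and act trivially. For $i\le j\le j_0$, the upper restriction on $x$ has no effect once $L$ is large in terms of $N$ and $i$. Hence
\[
\sigma^{s^{(i)}}=\E\,\hat\rho^g_{j_0-i+1},\qquad\text{where}\quad\hat\rho^g_0=\rho^N,\quad\hat\rho^g_{k+1}=\Phi_{g,\,2m(j_0-k)}(\hat\rho^g_k).
\]

The state $\hat\rho_k^g$ has no particles outside $[-RN-rk,RN+rk]$. Since $2m>r$, there is $k_0=O(N)$ such that $2m(j_0-k)+r\le-RN-rk$ for all $k\ge k_0$. From step $k_0$ on, the omitted gates would act trivially. Thus
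\[
\rho^g_k:=\hat\rho^g_{k_0+k}=\Phi_g^k(\rho_0^g).
\]
By Lemma~\ref{lem:rough}, the first $k_0$ steps change the expectation of $F[w_0]$ by $O(1/N)$. In view of \eqref{initial}, the states $\rho_0^g$ satisfy Assumption~\ref{ass} with the same $f_0$ and a larger $R$. Theorem~\ref{thm:M} and Eq.~\eqref{meanconv} therefore apply to them.

We have shown that, for $L$ large in terms of $N$,
\begin{equation}\label{ident}
\sigma^{s^{(i)}}=\omega_k\qquad\text{whenever}\quad 0\le k:=j_0-k_0+1-i\le CN^2 .
\end{equation}
The same identity holds at fixed $g$, with $\rho_k^g$ on the right. Finally, \eqref{choice} gives $f_t=f^\circ_{vt/2}$.

\subsection{Proof of part (a) of Theorem \ref{thm:H}}

Fix $t>0$. Let $y=O(N)$, and let $x$ be the last gas site of cell $y$. The observable
\[
A=\big(N^{-1}Q_x-w_{vt/2}(x/N)\big)^2
\]
is bounded, and it commutes with $G_{a,z}$ unless $z=2y+1$.

Suppose that $|X_y(s)-vN^2t/2|\le\lambda N$, and put $i=y+1-X_y(s)$. For large $N$ we have $X_y(s)>0$, and hence $X_y(s^{(i)})=X_y(s)$. By (Loc) and \eqref{ident},
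\[
\sigma^{\bar s}(A)=\omega_k(A),\qquad k=\tfrac12vN^2t+O(\lambda N).
\]
This tends to zero, uniformly in such $s$, by \eqref{meanconv}, \eqref{Fprop} and the continuity of $w$. Lemma~\ref{lem:mix} and Eq.~\eqref{clock} then show that the expectation of $A$ at time $N^2t$ is at most $C\lambda^{-2}+o(1)$, as $L\to\infty$ and then $N\to\infty$. Here $\lambda$ is arbitrary. Up to a bounded error, $Q(NI)$ is the difference of two such operators $Q_x$. This proves the claim for the particle number.

Up to a bounded error, $H(NI)-Q(NI)$ is the sum of the hopping terms in \eqref{ham} over $O(N)$ consecutive cells. The unitary $\mathcal W^*\cR$ maps this sum to $v$ times the corresponding hopping energy of the free fermions. By Lemma~\ref{lem:beam}, its second moment is $O(N)$ at all times. This proves the claim for the energy. \qed

\subsection{Proof of part (b) of Theorem \ref{thm:H}}

The integrand is at most $2$, so it suffices to integrate over $t\in[t_0,T]$ for a fixed $t_0>0$. Let $x=\lfloor Nu\rfloor$. Choose cells $y-n+1,\dots,y$ that cover $[x-b,x+b]$, with $n$ depending only on $b$. We call them the window.

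Suppose again that $|X_y(s)-vN^2t/2|\le\lambda N$, and put $i=y+1-X_y(s)$. In the configuration $\bar s$, the probes $j\ge i$ lie to the right of the window. The probes inside it are $i-1,\dots,i-l$, for some $l\le2n$. Starting from $s^{(i)}$, move these $l$ probes, one after another, to their positions in $\bar s$. Call the result $s'$. By (Loc), $\sigma^{\bar s}$ and $\sigma^{s'}$ agree on every observable $A$ in the window.

By \eqref{flat}, $W(s')=\Gamma\,W(s^{(i)})$, where $\Gamma$ is a product of $l$ incomplete layers. Their labels do not occur in $W(s^{(i)})$. The operator $\Gamma^*A\Gamma$ has the same norm as $A$. Its support lies in $[x-b',x+b']$, where $b'$ depends only on $b$ and $r$. It also has the same expectation as $A$ in every $\nu_\alpha$, because the gates conserve the particle number. Hence \eqref{ident}, at fixed $g$, gives
\begin{equation}\label{window}
\delta_b(\sigma^{\bar s};x,\alpha)\le\E\,\delta_{b'}(\rho_k^g;x,\alpha)\qquad\text{for some }k\in\mathcal J_t .
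\end{equation}
Here $\mathcal J_t$ is the set of integers within distance $(\lambda+C)N$ of $vN^2t/2$.

Set
\[
e_k(x)=\E\,\delta_{b'}\big(\rho_k^g;x,f^\circ(k/N^2,x/N)\big).
\]
Since $f^\circ$ is smooth for positive times, Lemma~\ref{lem:mix} and Eqs.~\eqref{clock} and \eqref{window} yield
\begin{equation}\label{maxbound}
\delta_b\big(\langle\,\cdot\,\rangle_{N^2t};x,f(t,u)\big)\le\max_{k\in\mathcal J_t}e_k(x)+C\lambda^{-2}+o(1),
\end{equation}
uniformly for $t_0\le t\le T$ and $|u|\le M$.

By the second part of Lemma~\ref{lem:entropy}, $|e_{k+1}(x)-e_k(x)|\le C/N$ in the relevant range of $k$. If $e_*$ is the maximum in \eqref{maxbound}, then $e_k(x)\ge e_*/2$ for at least $e_*N/C$ elements of $\mathcal J_t$. Thus
\[
\max_{k\in\mathcal J_t}e_k(x)^2\le\frac CN\sum_{k\in\mathcal J_t}e_k(x).
\]
A given $k$ belongs to $\mathcal J_t$ for a set of times $t$ of measure $O(\lambda/N)$. For large $N$, we conclude that
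\[
\int_{t_0}^T\!\!\int_{-M}^M\max_{k\in\mathcal J_t}e_k(\lfloor Nu\rfloor)^2\,du\,dt\le\frac{C\lambda}{N^3}\sum_{vt_0N^2/4\le k\le vTN^2}\ \sum_{|x|\le(M+1)N}e_k(x).
\]
The right side tends to zero by Theorem~\ref{thm:M}(b) and the continuity of $f^\circ$. Integrate \eqref{maxbound}, let $N\to\infty$, and then let $\lambda\to\infty$. \qed

\appendix
\section{Estimates on the beam}\label{app:beam}

\begin{lemma}\label{lem:beam}
Let $E$ be the second quantization of the terms of $\mathfrak h$ with $2y\le z<2(y+n)$. There is an absolute constant $C$ such that, for all $y\in\Z$, $n\ge1$ and $\tau\ge0$,
\[
\limsup_{L\to\infty}\|(X_y-\tau/2)\psi_\tau\|^2\le C(1+\tau),\qquad \limsup_{L\to\infty}\|E\psi_\tau\|^2\le Cn .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the projection onto the initial orbitals, and let $\gamma_\tau=e^{-i\tau\mathfrak h}\gamma e^{i\tau\mathfrak h}$. Conjugating with the weights $e^{\pm z}$ shows that
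\begin{equation}\label{decay}
|\gamma_\tau(z,z')|\le Ce^{C\tau-|z-z'|},
\end{equation}
uniformly in $L$.

\emph{Variances.} In the state $\psi_\tau$, the second quantization of a self-adjoint one-particle operator $A$ has variance $\tr(\gamma_\tau A(1-\gamma_\tau)A)\le\tr A^2$. Hence the variance of $E$ is at most $4n$. The variance of $X_y$ is
\[
\sum_{z\le2y+1<z'}|\gamma_\tau(z,z')|^2 .
\]
Each row of $\gamma_\tau$ has $\ell^2$ norm at most one. We use this for the rows within distance $C(1+\tau)$ of $2y$, and \eqref{decay} for the others. The sum is then at most $C(1+\tau)$.

\emph{Means.} The net number of probes that have crossed the bond $(z,z+1)$ has mean
\[
M_z(\tau)=\int_0^\tau\tr(\gamma_{\tau'}J_z)\,d\tau',\qquad J_z=i[\mathfrak h,\mathbf 1_{(z,\infty)}]=\ket{z+1}\bra z+\ket z\bra{z+1}.
\]
As $L\to\infty$, this and the mean of $E$ converge to their values on $\ell^2(\Z)$. There $\gamma_\tau$ is invariant under translation by two sites, and the trace per period is cyclic.

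Both $\sum_zJ_z$ and $\mathfrak h$ commute with $\mathfrak h$. Their expectations per period are therefore conserved, and they equal $1$ and $0$, respectively. Thus $E$ has mean zero, and $M_{2y}(\tau)+M_{2y+1}(\tau)=\tau$. The difference $M_{2y}-M_{2y+1}$ is the change in the mean occupation of one site, so it is at most one in absolute value. Hence $|M_{2y+1}(\tau)-\tau/2|\le1/2$. Since $M_{2y+1}$ is the mean of $X_y$, the lemma follows.
\end{proof}

\section{Notation index}\label{app:not}

\begin{tabular}{p{7.5cm}l}
$n_x,\ Z_x,\ K_{x,y},\ Q(I),\ Q_x,\ \nu_\alpha,\ \delta_b,\ \Delta_N$ & Section \ref{ss:ops}\\
$r,\ m,\ p,\ g,\ \E,\ \cA,\ U_a,\ u_{a,x}$ & Section \ref{ss:probe}\\
$\Phi_g,\ \rho_k^g,\ \omega_k$ & Eq. \eqref{channel} and below\\
$D^\circ,\ B,\ v$ & Eqs. \eqref{D0}, \eqref{choice}\\
$G_{a,z},\ \cT_z,\ \cR,\ H,\ \varphi,\ \langle\,\cdot\,\rangle_t$ & Section \ref{ss:chain}\\
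$h_x,\ q_x,\ P$ & Lemma \ref{lem:current}\\
$\varepsilon_k$ & Below Eq. \eqref{defect}\\
$\chi_x,\ Y_x,\ F[w],\ w_t$ & Around Eq. \eqref{F}\\
$\ell,\ \zeta_k$ & Above Eq. \eqref{zeta}\\
$W(s),\ \psi_\tau,\ \sigma^s,\ \bar s,\ s^{(i)},\ X_y$ & Section \ref{ss:red}
\end{tabular}

\end{document}
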